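\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Ddb}{\mathbb{D}}
\newcommand{\Edb}{\mathbb{E}}
\newcommand{\Tdb}{\mathbb{T}}
\newcommand{\Zdb}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A Cauchy formula for $H^\infty$-calculus and dilations]
{$H^\infty$-functional calculus and isometric dilations of commuting
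Ritt$_E$ operators from a single Cauchy formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Le Merdy and Reshmi proved that commuting Ritt$_E$ operators on a UMD space
have a joint bounded $H^\infty$-functional calculus exactly when they are
$R$-Ritt$_E$ and have a polynomially bounded isometric dilation on a UMD space.
We give a short proof of this theorem. One Cauchy formula with an explicit
rational weight factors the functional calculus through diagonal operators,
and all the implications follow from this factorization. Neither the
Franks--McIntosh decomposition nor cotype, $K$-convexity or ergodic
decompositions are used. The same formula yields the companion theorem for
spaces with property $(\alpha)$.
\end{abstract}

\maketitle

\section{Introduction and main statements}\label{1Intro}

Dilations are a classical source of functional calculus estimates. Fr\"ohlich
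and Weis \cite{FW} showed that, for analytic semigroups on UMD spaces, a
bounded $H^\infty$-functional calculus in turn produces a dilation. Discrete
versions of their result were obtained in \cite{AFL,ALM} for one Ritt operator,
and in \cite{Ar,ArLM} for commuting families.

The present paper deals with the larger class of Ritt$_E$ operators of
\cite{BLM}. Write $\Ddb$ for the open unit disc and $\Tdb$ for its boundary.
Fix a set $E=\{\xi_1,\ldots,\xi_N\}$ of $N\geq1$ distinct points of $\Tdb$ and
put
$$
\delta(z)={\rm dist}(z,E),\qquad z\in\Cdb.
$$
A bounded operator $T$ on a complex Banach space $X$ is called Ritt$_E$ when
$\sigma(T)\subset\overline{\Ddb}$ and the set
\begin{equation}\label{1Ritt}
\bigl\{\delta(z)(z-T)^{-1}\,:\,1<|z|<2\bigr\}
\end{equation}
is bounded. It is called $R$-Ritt$_E$ when this set is moreover $R$-bounded.
Ritt operators correspond to $E=\{1\}$. Dilations of commuting Ritt$_E$
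operators were studied in \cite{LMR0,MPR}, and then by Le Merdy and Reshmi in
\cite{LMR}, whose terminology we adopt.

\begin{definition}\label{1Dilate}
Let $T=(T_1,\ldots,T_d)$ be a commuting $d$-tuple on $X$. An isometric dilation
of $T$ on a Banach space $Y$ is a commuting $d$-tuple $U=(U_1,\ldots,U_d)$ of
isometric isomorphisms of $Y$ such that, for some bounded operators
$J\colon X\to Y$ and $Q\colon Y\to X$,
$$
T_1^{n_1}\cdots T_d^{n_d}=QU_1^{n_1}\cdots U_d^{n_d}J,
\qquad n_1,\ldots,n_d\geq0.
$$
The dilation is said to be polynomially bounded when $U$ is.
\end{definition}

The other notions are recalled in Section \ref{2}. Our purpose is to give
simpler proofs of the two main results of \cite{LMR}, which read as follows.

\begin{theorem}[Le Merdy--Reshmi]\label{1Main1}
For a commuting $d$-tuple $T=(T_1,\ldots,T_d)$ of Ritt$_E$ operators on a UMD
Banach space $X$, the three conditions below are equivalent.
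\begin{itemize}
\item[(i)] $T$ has a bounded $H^\infty$-functional calculus.
\item[(ii)] Each $T_k$ is $R$-Ritt$_E$, and $T$ has a polynomially bounded
isometric dilation on a UMD Banach space.
\item[(iii)] Each $T_k$ is $R$-Ritt$_E$, and $T$ has a polynomially bounded
isometric dilation on a Banach space.
\end{itemize}
\end{theorem}

\begin{theorem}[Le Merdy--Reshmi]\label{1Main2}
Let $X$ and $T$ be as in Theorem \ref{1Main1}. If $X$ also has property
$(\alpha)$, then the four conditions below are equivalent.
\begin{itemize}
\item[(i)] Each $T_k$ has a bounded $H^\infty$-functional calculus.
\item[(ii)] $T$ has a bounded $H^\infty$-functional calculus.
\item[(iii)] Each $T_k$ is $R$-Ritt$_E$, and $T$ has a polynomially bounded
isometric dilation on a UMD Banach space with property $(\alpha)$.
\item[(iv)] Each $T_k$ is $R$-Ritt$_E$, and $T$ has an isometric dilation on a
UMD Banach space.
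\end{itemize}
\end{theorem}

The proof of Theorem \ref{1Main1} in \cite{LMR}, like Arrigoni's earlier
treatment of Ritt operators \cite{Ar}, starts from a Franks--McIntosh
decomposition \cite{ArLM,B,FM}. This gives a quadratic functional calculus, and
then square function estimates for the powers of $T$. The dilation consists of
shifts on Gaussian spaces. Its construction uses Kwapie\'n's theorem, finite
cotype, $K$-convexity and an ergodic splitting of $X$ into $(N+1)^d$ summands.
The converse implication rests on a second decomposition, and the
$R$-Ritt$_E$ property is quoted from \cite{BLM}.

We replace these steps by one identity,
$$
\varphi(uT)=Q_uD_\varphi J_u,\qquad \tfrac12<u<1.
$$
Here $D_\varphi$ multiplies the coefficients of a random series by values of
$\varphi$. The identity is Cauchy's formula with a rational weight, cut into
dyadic pieces, and the bounds on $J_u$ and $Q_u$ come down to summing geometric
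series (Section \ref{3}). Each part of Theorem \ref{1Main1} then becomes a
statement about diagonal operators (Section \ref{4}). Apart from reflexivity
and permanence properties, the only fact about UMD spaces that this proof needs
is Stein's inequality for conditional expectations. Theorem \ref{1Main2} is
derived from the same identity in Section \ref{5}.

The method owes much to Kalton and Weis \cite{KW}. Inserting a weight in the
Cauchy integral, splitting it dyadically and randomizing is their technique for
sectorial operators \cite[Section 4]{KW}. So is the idea of deriving
$R$-boundedness of resolvents from that of partial sums. Dilating to a
multiplication operator goes back to \cite{FW}, and taking limits of dilations
in an ultrapower is a known device, see \cite{FG}. What we add is the weight
(\ref{3Kernel}), which handles all the points of $E$ at once and is controlled
on the whole disc, and the observation that the resulting factorization gives
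all the implications.

\section{Functional calculus, $R$-boundedness and Banach space geometry}\label{2}

\subsection{Generalities}
We write $R(z,T)=(z-T)^{-1}$, $D(0,r)=r\Ddb$ and
$\norm{\varphi}_{\infty,A}=\sup_A|\varphi|$. The symbol $\lesssim$ denotes an
inequality up to a constant, and $\asymp$ a two-sided one. Constants may depend
on $E$, $d$, the given spaces and operators, and the parameter $\eta$ of
Section \ref{3}, but on nothing else. In particular they never depend on $u$.

For $\lambda\in\Tdb$ and $0<u<1$ we have
$\delta(\lambda)\leq\delta(u\lambda)+1-u$ and $1-u\leq\delta(u\lambda)$. Also
$|u\lambda-\xi|=|\lambda-u\xi|$ for $\xi\in E$. Hence
\begin{equation}\label{2Delta}
\delta(\lambda)\leq2\delta(u\lambda)=2u\,\delta(\lambda/u).
\end{equation}

Let $T=(T_1,\ldots,T_d)$ be a commuting $d$-tuple and write
$uT=(uT_1,\ldots,uT_d)$. If an open set $O\subset\Cdb$ contains every
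$\sigma(T_k)$, the Dunford--Riesz calculus $\varphi\mapsto\varphi(T)$ is a
homomorphism on the holomorphic functions on $O^d$, and it is continuous for
locally uniform convergence. No other functional calculus will be used.

Let $\Pol_d$ be the set of polynomials in $d$ variables. One calls $T$
polynomially bounded if $\norm{\varphi(T)}\leq K\norm{\varphi}_{\infty,\Ddb^d}$
for some $K$ and all $\varphi\in\Pol_d$. In that case
\begin{equation}\label{2PB}
\norm{\varphi(uT)}\leq K\norm{\varphi}_{\infty,\Ddb^d},
\qquad\varphi\in H^\infty(\Ddb^d),\ 0<u<1,
\end{equation}
because the Taylor series of $\varphi(u\,\cdot)$ converges uniformly near
$\overline{\Ddb}^d$.

\subsection{Bounded $H^\infty$-functional calculus}
For $0<r<1$, let $E_r$ be the interior of the convex hull of $E\cup D(0,r)$.
Note that $u\overline{E_r}\subset E_r$ for $0<u<1$.

\begin{definition}\label{2H}
A commuting $d$-tuple $T$ of Ritt$_E$ operators has a bounded
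$H^\infty$-functional calculus if there are $r\in(0,1)$ and $K\geq0$ such that
$\sigma(T_k)\subset\overline{E_r}$ for all $k$ and
$$
\norm{\varphi(uT)}\leq K\norm{\varphi}_{\infty,E_r^d},
\qquad\varphi\in H^\infty(E_r^d),\ 0<u<1.
$$
\end{definition}

In \cite{LMR} each variable has its own radius, chosen larger than the type of
$T_k$. This gives the same notion, since the estimate persists when the radii
increase. Letting $u\to1$ shows that such a $T$ is polynomially bounded. Taking
functions of one variable shows that each $T_k$ has a bounded
$H^\infty$-functional calculus.

All we need about the sets $E_r$ is the usual description of Stolz regions.

\begin{lemma}\label{2Stolz}
A set $A\subset\Ddb$ is contained in some $E_r$ if and only if there is
$c\geq1$ such that $\delta(z)\leq c(1-|z|)$ for all $z\in A$.
\end{lemma}

\begin{proof}
Take $r$ so large that $D(0,r)$ contains the midpoint of any two distinct
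points of $E$. In a convex combination involving two points of $E$, one of them
can be eliminated in favour of their midpoint. So any $z\in E_r$ equals
$(1-\tau)\xi+\tau w$ with $\xi\in E$, $|w|<r$ and $0\leq\tau\leq1$. Then
$\delta(z)\leq2\tau$ and $1-|z|\geq\tau(1-r)$.

Conversely, let $z\in\Ddb$ and $\xi\in E$ satisfy $|z-\xi|\leq c(1-|z|)$, and
put $\tau=c^2(1-|z|)$. If $\tau\geq1$, then $|z|\leq1-c^{-2}$. If $\tau<1$,
write $z=(1-\tau)\xi+\tau w$. Then
$$
|w|^2=1+\frac{2\re(\overline{\xi}z-1)}{\tau}+\frac{|z-\xi|^2}{\tau^2}
\leq1-c^{-2}.
$$
In both cases $z\in E_r$ as soon as $r^2>1-c^{-2}$.
\end{proof}

\subsection{$R$-boundedness}
Given a countable set $I$, let $(\varepsilon_p)_{p\in I}$ be independent random
variables, uniformly distributed on $\Tdb$, on a probability space $\Sigma$.
Let $\Rad(I;X)$ be the closed span in $L^2(\Sigma;X)$ of the
$\varepsilon_p\otimes x$. The contraction principle states that
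\begin{equation}\label{2Contraction}
\Bignorm{\sum_pc_p\,\varepsilon_p\otimes x_p}\leq
\sup_p|c_p|\,\Bignorm{\sum_p\varepsilon_p\otimes x_p},\qquad c_p\in\Cdb,
\end{equation}
with equality if all $|c_p|=1$. A set $\F$ of operators on $X$ is $R$-bounded
if
$$
\Bignorm{\sum_p\varepsilon_p\otimes S_px_p}\leq
C\Bignorm{\sum_p\varepsilon_p\otimes x_p}
$$
for some $C$ and all finite families $S_p\in\F$, $x_p\in X$. The least such $C$
is denoted by $\R(\F)$. It is subadditive and submultiplicative, and it does not
change when $\F$ is replaced by its strongly closed absolutely convex hull
\cite[Section 8.1]{HNVW2}.

Random signs give equivalent norms, hence the same notions. In \cite{LMR} the
factor $\delta(z)$ of (\ref{1Ritt}) is replaced by $\prod_j(\xi_j-z)$. The two
have comparable moduli for $|z|<2$, so by (\ref{2Contraction}) the definitions
agree.

\subsection{Background on Banach space geometry}\label{2Banach}
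We use \cite{HNVW1,HNVW2} as references for the UMD property and for property
$(\alpha)$. UMD spaces are reflexive. Both properties pass from $X$ to its
closed subspaces, to the Bochner spaces $L^2(\Sigma;X)$ and, being local, to
its ultrapowers. We shall also use Bourgain's version of Stein's inequality
\cite[Theorem 4.2.23]{HNVW1}:
\begin{quote}
\emph{If $X$ is UMD, the conditional expectations with respect to a totally
ordered family of sub-$\sigma$-algebras form an $R$-bounded set of operators on
$L^2(\Sigma;X)$.}
\end{quote}

\section{Factorization through diagonal operators}\label{3}

In this section $X$ is any Banach space.

\subsection{A weighted Cauchy formula}
Fix $0<\eta\leq\frac14$ and set
$$
\lambda^*=\bigl(1-\eta\delta(\lambda)\bigr)\lambda,\qquad\lambda\in\Tdb.
$$
The points $\lambda^*$ describe a piecewise smooth Jordan curve $\Gamma$, which
meets $\Tdb$ exactly at $E$. Its interior $\Omega$ is what remains of
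$\overline{\Ddb}$ after removing all the segments $[\lambda^*,\lambda]$. If
$z\in[0,\lambda^*]$, then $\eta\delta(\lambda)\leq1-|z|=|\lambda-z|$. Therefore
\begin{equation}\label{3Stolz}
\delta(z)\leq(1+\eta^{-1})(1-|z|),\qquad z\in\overline{\Omega}.
\end{equation}

We cut $\Gamma\setminus E$ into dyadic arcs. Number the points of $E$ so that
$\xi_j=e^{i\theta_j}$ with
$\theta_1<\cdots<\theta_N<\theta_{N+1}=\theta_1+2\pi$. Order
$I=\{1,\ldots,N\}\times\Zdb$ lexicographically. For $p=(j,n)\in I$ and
$t\in[0,1]$, put
$$
\lambda_p(t)=\exp\Bigl(i\theta_j+i\,\frac{\theta_{j+1}-\theta_j}{1+2^{-n-t}}\Bigr),
\qquad\zeta_p(t)=\lambda_p(t)^*,\qquad\delta_p=2^{-|n|}.
$$
Taken in the order of $I$, the smooth arcs $\zeta_p$ run once through
$\Gamma\setminus E$ counterclockwise. Clearly
$\delta(\lambda_p(t))\asymp|\lambda_p'(t)|\asymp\delta_p$. Since
$\lambda\mapsto\lambda^*$ is Lipschitz and
$|\lambda^*-\lambda|\leq\delta(\lambda)/4$, we get
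\begin{equation}\label{3Size}
\delta(\zeta_p(t))\asymp\delta(\lambda_p(t))\asymp\delta_p,
\qquad|\zeta_p'(t)|\lesssim\delta_p.
\end{equation}
Each value of $\delta_p$ occurs at most $2N$ times, so two geometric series
give
\begin{equation}\label{3Sum}
\sum_{p\in I}\frac{\delta_p\tau}{(\delta_p+\tau)^2}\leq
\sum_{p\in I}\min\Bigl\{\frac{\delta_p}{\tau},\frac{\tau}{\delta_p}\Bigr\}
\leq8N,\qquad\tau>0.
\end{equation}

Our weight is the rational function $g$ defined by
\begin{equation}\label{3Kernel}
g(\zeta,z)=\frac{4a(\zeta)a(z)}{(a(\zeta)+a(z))^2},
\qquad\hbox{where}\qquad
\frac1{a(z)}=\sum_{j=1}^N\frac1{1-\overline{\xi_j}z}.
\end{equation}
(For $E=\{1\}$, this is $a(z)=1-z$.) Every term of the sum has real part at
least $\frac12$ on $\overline{\Ddb}\setminus E$. Hence $a$ has no pole in
$\overline{\Ddb}$, vanishes on $E$, and satisfies
\begin{equation}\label{3a}
\re a(z)>0,\qquad|a(z)|\geq\delta(z)/N,
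\qquad z\in\overline{\Ddb}\setminus E.
\end{equation}
For $p=(p_1,\ldots,p_d)\in I^d$ and $t\in[0,1]^d$, we write
$\zeta_p(t)=(\zeta_{p_1}(t_1),\ldots,\zeta_{p_d}(t_d))$ and
$$
g_{p,t}(z)=\prod_{k=1}^dg(\zeta_{p_k}(t_k),z_k),\qquad
h_{p,t}(z)=\prod_{k=1}^d\frac{\zeta_{p_k}'(t_k)}{2\pi i\,(\zeta_{p_k}(t_k)-z_k)}.
$$
These functions are holomorphic on $\Ddb^d$ and on $\Omega^d$, respectively.

\begin{lemma}\label{3Cauchy}
On compact subsets of their respective domains, $g_{p,t}$ and $h_{p,t}$ are
$O(\delta_{p_1}\cdots\delta_{p_d})$, uniformly in $t$. Moreover
\begin{equation}\label{3l1}
\sum_{p\in I^d}|g_{p,t}(z)|\lesssim1,\qquad t\in[0,1]^d,\ z\in\Ddb^d,
\end{equation}
and every $\varphi$ holomorphic near $\overline{\Omega}^d$ satisfies
\begin{equation}\label{3Formula}
\varphi(z)=\int_{[0,1]^d}\sum_{p\in I^d}\varphi(\zeta_p(t))\,
g_{p,t}(z)^2\,h_{p,t}(z)\,dt,\qquad z\in\Omega^d.
\end{equation}
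\end{lemma}

\begin{proof}
It suffices to prove the estimates for $d=1$. Let $\zeta=\zeta_p(t)$. In the
sum defining $1/a(\zeta)$, keep only the term of a point $\xi_j$ nearest to
$\zeta$. With (\ref{3Stolz}) and (\ref{3a}), this gives
$$
\re\frac1{a(\zeta)}\geq\frac{1-|\zeta|}{\delta(\zeta)^2}
\gtrsim\frac1{\delta(\zeta)}\geq\frac1{N|a(\zeta)|}.
$$
Thus $\re a(\zeta)\asymp|a(\zeta)|\asymp\delta(\zeta)$. For $z\in\Ddb$ it
follows that $|a(\zeta)+a(z)|\geq\re a(\zeta)\gtrsim|a(\zeta)|$. By the
triangle inequality, $|a(\zeta)+a(z)|\gtrsim|a(z)|$ as well. Hence
\begin{equation}\label{3Sector}
|a(\zeta_p(t))|\asymp\delta_p,\qquad
|a(\zeta_p(t))+a(z)|\gtrsim\delta_p+|a(z)|,\qquad z\in\Ddb.
\end{equation}
Consequently $|g_{p,t}(z)|\lesssim\delta_p|a(z)|/(\delta_p+|a(z)|)^2$. This
gives the local bound on $g_{p,t}$ and, by (\ref{3Sum}), the estimate
(\ref{3l1}). The local bound on $h_{p,t}$ follows from (\ref{3Size}).

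For $z\in\Ddb$, the function $g(\cdot,z)$ is holomorphic near
$\overline{\Ddb}$ by (\ref{3a}), and $g(z,z)=1$. So (\ref{3Formula}) is
Cauchy's formula on $\Gamma^d$, at the point $z$, for the function
$\zeta\mapsto\varphi(\zeta)\prod_kg(\zeta_k,z_k)^2$.
\end{proof}

\subsection{The factorization}
Consider the space
$$
Z=L^2\bigl([0,1]^d;\Rad(I^d;X)\bigr).
$$
The coefficients of $f\in Z$ are $f_p(t)=\Edb(\overline{\varepsilon_p}f(t))$.
For $\varphi$ continuous on $\Gamma^d$, let $D_\varphi\colon Z\to Z$ multiply
$f_p(t)$ by $\varphi(\zeta_p(t))$. By (\ref{2Contraction}),
\begin{equation}\label{3Diag}
\norm{D_\varphi}\leq\norm{\varphi}_{\infty,\Gamma^d}.
\end{equation}

Let $T$ be a commuting $d$-tuple of Ritt$_E$ operators on $X$ and suppose that
\begin{equation}\label{3Spec}
\sigma(uT_k)\subset\Omega,\qquad k=1,\ldots,d,\quad\tfrac12<u<1.
\end{equation}
For such $u$, define $J_u\colon X\to Z$ and $Q_u\colon Z\to X$ by
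\begin{align*}
(J_ux)(t)&=\sum_{p\in I^d}\varepsilon_p\otimes h_{p,t}(uT)g_{p,t}(uT)x,\\
Q_uf&=\int_{[0,1]^d}\sum_{p\in I^d}g_{p,t}(uT)f_p(t)\,dt
=\int_{[0,1]^d}\Edb\Bigl[\Bigl(\sum_{p\in I^d}\overline{\varepsilon_p}\,
g_{p,t}(uT)\Bigr)f(t)\Bigr]dt.
\end{align*}
By the local bounds in Lemma \ref{3Cauchy}, these series converge absolutely
and define bounded operators. The same bounds show that (\ref{3Formula})
converges locally uniformly on $\Omega^d$. We may therefore substitute $uT$ for
$z$ in it, which gives
\begin{equation}\label{3Fact}
\varphi(uT)=Q_uD_\varphi J_u
\qquad\hbox{for all $\varphi$ holomorphic near $\overline{\Omega}^d$}.
\end{equation}

\begin{definition}
We call $\eta$ admissible for $T$ if (\ref{3Spec}) holds and the norms of $J_u$
and $Q_u$ are bounded for $\frac12<u<1$.
\end{definition}

\begin{proposition}\label{3Main}
All sufficiently small $\eta$ are admissible for $T$ in each of the following
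cases.
\begin{itemize}
\item[(a)] $T$ has a bounded $H^\infty$-functional calculus.
\item[(b)] $T$ is polynomially bounded and each $T_k$ is $R$-Ritt$_E$.
\end{itemize}
\end{proposition}

\begin{proof}
In both cases $T$ is polynomially bounded, so (\ref{2PB}) and (\ref{3l1}) yield
\begin{equation}\label{3Unc}
\Bignorm{\sum_{p\in I^d}c_p\,g_{p,t}(uT)}\lesssim1,
\qquad|c_p|\leq1,\ t\in[0,1]^d,\ \tfrac12<u<1.
\end{equation}
Taking $c_p=\overline{\varepsilon_p}$ gives $\norm{Q_u}\lesssim1$. It remains
to check (\ref{3Spec}) and to bound $J_u$.

\smallskip
(a) Let $r$ be as in Definition \ref{2H}, let $c$ be given by Lemma
\ref{2Stolz} for $A=E_r$, and let $\eta\leq1/(2+2c)$. For $z\in E_r$ and
$\lambda\in\Tdb$, we have
$\delta(\lambda)\leq|\lambda-z|+c(1-|z|)\leq(1+c)|\lambda-z|$. Hence
$$
|\zeta-z|\geq|\lambda-z|-\eta\delta(\lambda)\geq\tfrac12|\lambda-z|
\geq\eta\delta(\lambda),\qquad\zeta\in[\lambda^*,\lambda].
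$$
In particular $z\notin[\lambda^*,\lambda]$. So $E_r\subset\Omega$, which
implies (\ref{3Spec}). By (\ref{3Size}) we also get $|h_{p,t}|\lesssim1$ on
$E_r^d$. Definition \ref{2H} and (\ref{3l1}) now give
\begin{equation}\label{3Unc2}
\Bignorm{\sum_{p\in I^d}c_p\,h_{p,t}(uT)g_{p,t}(uT)}\lesssim1,
\qquad|c_p|\leq1,\ t\in[0,1]^d,\ \tfrac12<u<1.
\end{equation}
Taking $c_p=\varepsilon_p$ gives $\norm{J_u}\lesssim1$.

\smallskip
(b) Since $R(\lambda,uT_k)=u^{-1}R(\lambda/u,T_k)$, the assumption and
(\ref{2Delta}) show that
$$
\F=\bigl\{\delta(\lambda)R(\lambda,uT_k)\,:\,\lambda\in\Tdb,\
\tfrac12<u<1,\ 1\leq k\leq d\bigr\}
$$
is $R$-bounded. Let $\eta\R(\F)\leq\frac12$. For $\lambda\in\Tdb\setminus E$,
any $\zeta\in[\lambda^*,\lambda]$ is of the form
$(1-\tau\delta(\lambda))\lambda$ with $0\leq\tau\leq\eta$. The Neumann series
at $\lambda$ shows that $\zeta\notin\sigma(uT_k)$ and
$$
\delta(\lambda)R(\zeta,uT_k)=\sum_{n=0}^\infty(\tau\lambda)^n
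\bigl(\delta(\lambda)R(\lambda,uT_k)\bigr)^{n+1}.
$$
As $\sigma(uT_k)\subset\Ddb$, this proves (\ref{3Spec}). Moreover the set of
all these sums has $R$-bound at most
$\sum_n\eta^n\R(\F)^{n+1}\leq2\R(\F)$. By (\ref{3Size}), $h_{p,t}(uT)$ is a
product of $d$ such sums and a bounded scalar. So the operators $h_{p,t}(uT)$
form an $R$-bounded set, and by (\ref{3Unc}),
$$
\norm{(J_ux)(t)}\lesssim
\Bignorm{\sum_{p\in I^d}\varepsilon_p\otimes g_{p,t}(uT)x}\lesssim\norm{x}.
$$
Thus $\norm{J_u}\lesssim1$.
\end{proof}

\begin{remark}\label{3Rk}
In case (b), polynomial boundedness served only to obtain (\ref{3Unc}).
\end{remark}

\section{Proof of Theorem \ref{1Main1}}\label{4}

Let $X$ be UMD. Condition (ii) obviously implies (iii). We prove the two halves
of (ii) from (i), and then (i) from (iii).

\subsection{(i) implies (ii), the dilation}\label{4Dilation}
Choose an admissible $\eta$ by Proposition \ref{3Main}, (a). To dilate the
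diagonal operators in (\ref{3Fact}), we dilate their entries. For
$\zeta\in\Ddb$, the M\"obius map
$$
\beta_\zeta(w)=\frac{\zeta+w}{1+\overline{\zeta}w}
$$
preserves $\Tdb$. By the mean value property,
$\int_\Tdb\beta_\zeta(w)^n\,dm(w)=\zeta^n$ for $n\geq0$, where $m$ is the
normalized Haar measure.

Let $Y_0=L^2(\Tdb^d;Z)$. Let $V_k\colon Y_0\to Y_0$ multiply the coefficient
$f_p(w,t)$ of $f\in Y_0$ by the unimodular number
$\beta_{\zeta_{p_k}(t_k)}(w_k)$. By (\ref{2Contraction}),
$V=(V_1,\ldots,V_d)$ is a commuting $d$-tuple of isometric isomorphisms, and
$$
\norm{\varphi(V)}\leq\norm{\varphi}_{\infty,\Ddb^d},\qquad\varphi\in\Pol_d.
$$
Let $\iota\colon Z\to Y_0$ be the embedding as constant functions and let
$M\colon Y_0\to Z$ be the mean over $\Tdb^d$. The mean value property gives
$M\varphi(V)\iota=D_\varphi$ for $\varphi\in\Pol_d$. Hence
$$
\varphi(uT)=(Q_uM)\,\varphi(V)\,(\iota J_u),\qquad\varphi\in\Pol_d.
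$$

We now let $u\to1$. Take a sequence $u_n\to1$ in $(\frac12,1)$ and a free
ultrafilter $\U$ on the positive integers. Let $Y$ and $U_k$ be the ultrapowers
of $Y_0$ and $V_k$ along $\U$. Then $U=(U_1,\ldots,U_d)$ is a polynomially
bounded commuting $d$-tuple of isometric isomorphisms. Define
$$
Jx=(\iota J_{u_n}x)_\U,\qquad
Q\bigl((y_n)_\U\bigr)=\hbox{weak-}\lim_\U Q_{u_n}My_n.
$$
These are well defined bounded operators, since $\eta$ is admissible and $X$ is
reflexive. For $\varphi\in\Pol_d$ and $x\in X$,
$$
Q\varphi(U)Jx=\lim_n\varphi(u_nT)x=\varphi(T)x.
$$
Finally, $Y$ is an ultrapower of a closed subspace of an $X$-valued
$L^2$-space, so it is UMD.

\subsection{(i) implies (ii), the $R$-Ritt$_E$ property}\label{4R}
Each $T_k$ has a bounded $H^\infty$-functional calculus, so we may assume that
$d=1$. Choose again an admissible $\eta$.

For $q\in I$, let $P_q$ be the projection of $\Rad(I;X)$ which keeps the
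coefficients of index $p\leq q$. It is the restriction of the conditional
expectation given $(\varepsilon_p)_{p\leq q}$. By Stein's inequality,
$\{P_q:q\in I\}$ is $R$-bounded. On vectors supported by indices
$q_1<\cdots<q_n$, multiplication by a scalar family $(c_p)_{p\in I}$ coincides
with
$$
c_{q_n}P_{q_n}+\sum_{l<n}(c_{q_l}-c_{q_{l+1}})P_{q_l}.
$$
Finitely supported vectors are dense, and $R$-bounds pass to absolutely convex
hulls. Hence the multiplications by families $(c_p)$ whose supremum norm and
total variation along $I$ are at most $1$ form an $R$-bounded set
$\mathcal M$.

For $1<|z|<2$, let $\varphi_z(\zeta)=\delta(z)/(z-\zeta)$. If $\zeta\in\Gamma$,
then $\delta(\zeta)\lesssim1-|\zeta|\leq|z-\zeta|$ by (\ref{3Stolz}), and
$\delta(z)\leq\delta(\zeta)+|z-\zeta|$. Thus
$\delta(\zeta)+\delta(z)\lesssim|z-\zeta|$. It follows that
$|\varphi_z|\lesssim1$ on $\Gamma$ and, by (\ref{3Size}) and (\ref{3Sum}), that
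$$
\int_\Gamma|\varphi_z'(\zeta)|\,|d\zeta|\lesssim
\sum_{p\in I}\frac{\delta_p\,\delta(z)}{(\delta_p+\delta(z))^2}\lesssim1.
$$
For fixed $t$, the points $\zeta_p(t)$ lie on $\Gamma$ in the order of $I$. So
multiplication by $(\varphi_z(\zeta_p(t)))_{p\in I}$ belongs to a fixed
multiple of $\mathcal M$, for all $z$ and $t$. Squaring the corresponding
$R$-boundedness inequality and integrating in $t$, we see that
$\{D_{\varphi_z}:1<|z|<2\}$ is $R$-bounded on $Z$. By (\ref{3Fact}), the set of
the operators
$$
\delta(z)R(z,uT)=Q_uD_{\varphi_z}J_u,\qquad1<|z|<2,
$$
is then $R$-bounded, uniformly in $u$. Letting $u\to1$ shows that $T$ is
$R$-Ritt$_E$.

\subsection{(iii) implies (i)}
If (iii) holds, then $\varphi(T)=Q\varphi(U)J$ for $\varphi\in\Pol_d$, so $T$
is polynomially bounded. By Proposition \ref{3Main}, (b), some $\eta$ is
admissible. The next lemma, valid on any Banach space, completes the proof of
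Theorem \ref{1Main1}.

\begin{lemma}\label{4Calculus}
If some $\eta$ is admissible for $T$, then $T$ has a bounded
$H^\infty$-functional calculus.
\end{lemma}

\begin{proof}
By (\ref{3Stolz}) and Lemma \ref{2Stolz}, $\Omega\subset E_s$ for some $s<1$.
Then $\sigma(T_k)\subset\overline{E_s}$ by (\ref{3Spec}). Let
$\varphi\in H^\infty(E_s^d)$ and $0<u<1$. Write $u=vu'$ with $0<v<1$ and
$\frac12<u'<1$. The function $\psi=\varphi(v\,\cdot)$ is holomorphic near
$\overline{\Omega}^d$, so (\ref{3Fact}) and (\ref{3Diag}) give
$$
\norm{\varphi(uT)}=\norm{Q_{u'}D_\psi J_{u'}}\lesssim
\norm{\psi}_{\infty,\Gamma^d}\leq\norm{\varphi}_{\infty,E_s^d},
$$
as required.
\end{proof}

\begin{remark}
The dilation of Sub-section \ref{4Dilation} exists for every reflexive $X$,
with no assumption of cotype or $K$-convexity. On the other hand it acts on an
ultrapower, whereas the space used in \cite{LMR} is a concrete sum of Gaussian
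spaces.

Proposition \ref{3Main}, (b) and Lemma \ref{4Calculus} show that, on any Banach
space, a polynomially bounded commuting $d$-tuple of $R$-Ritt$_E$ operators has
a bounded $H^\infty$-functional calculus. This statement is due to \cite{LM}
for one Ritt operator, to \cite{Ar} for $E=\{1\}$, to \cite{BLM} for $d=1$, and
to \cite{LMR} in general.
\end{remark}

\section{Spaces with property $(\alpha)$}\label{5}

Theorem \ref{1Main2} will follow from two propositions. Each of them is proved
by finding an admissible $\eta$.

We use property $(\alpha)$ in the following equivalent form
\cite[Proposition 7.5.4]{HNVW2}. If $(\varepsilon_{p,q})$, $(\varepsilon'_p)$
and $(\varepsilon''_q)$ are independent families as in Section \ref{2}, then
for all finitely supported families $(x_{p,q})$ in $X$,
\begin{equation}\label{5Alpha}
\Edb\Bignorm{\sum_{p,q}\varepsilon_{p,q}\,x_{p,q}}^2\asymp
\Edb\Bignorm{\sum_{p,q}\varepsilon'_p\varepsilon''_q\,x_{p,q}}^2.
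\end{equation}
Its role in joint functional calculus is known from \cite{ArLM,KW,LLL}.

\begin{proposition}\label{5Joint}
Let $T$ be a commuting $d$-tuple of Ritt$_E$ operators on a space with property
$(\alpha)$. If each $T_k$ has a bounded $H^\infty$-functional calculus, then so
does $T$.
\end{proposition}

\begin{proof}
Take $\eta$ so small that the proof of Proposition \ref{3Main}, (a) applies to
each $T_k$ separately. Then (\ref{3Spec}) holds, and each $T_k$ satisfies the
one-variable versions of (\ref{3Unc}) and (\ref{3Unc2}).

Let $\varepsilon^{(1)},\ldots,\varepsilon^{(d)}$ be independent copies of
$(\varepsilon_q)_{q\in I}$ and put
$\widetilde\varepsilon_p=\varepsilon^{(1)}_{p_1}\cdots\varepsilon^{(d)}_{p_d}$
for $p\in I^d$. Applying (\ref{5Alpha}) $d-1$ times, we see that
$\sum_p\varepsilon_p\otimes x_p$ and $\sum_p\widetilde\varepsilon_p\otimes x_p$
have equivalent norms. Since the system $(\widetilde\varepsilon_p)$ is also
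orthonormal, we may use it instead of $(\varepsilon_p)$ to estimate $J_u$ and
$Q_u$. The random operator which defines $J_u$ then becomes
$$
\prod_{k=1}^d\Bigl(\sum_{q\in I}\varepsilon^{(k)}_q\,
h_{q,t_k}(uT_k)g_{q,t_k}(uT_k)\Bigr),
$$
and it is uniformly bounded by (\ref{3Unc2}). The one which defines $Q_u$
factors in the same way and is uniformly bounded by (\ref{3Unc}). So $\eta$ is
admissible for $T$, and Lemma \ref{4Calculus} applies.
\end{proof}

For the second proposition we combine two classical theorems, as is done in
\cite{ALM,LMR}. Let $U$ be an isometric isomorphism of $Y$, let
$f\in C^\infty(\Tdb)$ and set $f(U)=\sum_{n\in\Zdb}\widehat f(n)U^n$. By the
transference principle \cite{CW}, $\norm{f(U)}$ is at most the norm of
convolution by $\widehat f$ on $\ell^2_\Zdb(Y)$. If $Y$ is UMD, the
Marcinkiewicz multiplier theorem \cite{BG,Bl} bounds that norm, up to a
constant, by $\norm{f}_{\infty,\Tdb}$ plus the supremum of the variations of
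$f$ on the arcs $\{e^{i\theta}:2^{-l-1}\pi\leq\pm\theta\leq2^{-l}\pi\}$,
$l\geq0$. In particular, with $f'$ the derivative along $\Tdb$,
\begin{equation}\label{5Marcin}
\norm{f(U)}\lesssim\norm{f}_{\infty,\Tdb}
+\sup_{\lambda\in\Tdb}|1-\lambda|\,|f'(\lambda)|.
\end{equation}

\begin{proposition}\label{5Single}
An $R$-Ritt$_E$ operator $T$ with an isometric dilation $U$ on a UMD space has
a bounded $H^\infty$-functional calculus.
\end{proposition}

\begin{proof}
By Remark \ref{3Rk} and Lemma \ref{4Calculus}, it is enough to prove
(\ref{3Unc}) for $d=1$ and any fixed $\eta$. Let
$f(z)=\sum_{p\in I}c_p\,g_{p,t}(uz)$ with $|c_p|\leq1$. This function is
holomorphic near $\overline{\Ddb}$, hence $f(T)=Qf(U)J$. We must show that
$\norm{f(U)}\lesssim1$.

By (\ref{3l1}), $|f|\lesssim1$ on $\Tdb$. Next,
$$
\frac{\partial g}{\partial z}(\zeta,z)=
\frac{4a'(z)\,a(\zeta)\,(a(\zeta)-a(z))}{(a(\zeta)+a(z))^3},
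$$
and $a'$ is bounded on $\Ddb$. So (\ref{3Sector}), (\ref{3Sum}) and (\ref{3a})
give
$$
\sum_{p\in I}|g_{p,t}'(z)|\lesssim
\sum_{p\in I}\frac{\delta_p}{(\delta_p+|a(z)|)^2}
\lesssim\frac1{|a(z)|}\leq\frac N{\delta(z)},\qquad z\in\Ddb.
$$
With (\ref{2Delta}), this yields $\delta(\lambda)|f'(\lambda)|\lesssim1$ on
$\Tdb$.

Fix a smooth partition of unity $\chi_1,\ldots,\chi_N$ on $\Tdb$ such that
$\chi_j$ vanishes near $E\setminus\{\xi_j\}$. On the support of $\chi_j$ we
have $|\xi_j-\lambda|\lesssim\delta(\lambda)$. Applying (\ref{5Marcin}) to the
function $\lambda\mapsto(\chi_jf)(\xi_j\lambda)$ and to the isometry
$\overline{\xi_j}U$, we obtain $\norm{(\chi_jf)(U)}\lesssim1$. Summing over $j$
gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1Main2}]
Proposition \ref{5Joint} shows that (i) implies (ii). If (ii) holds, then
Sub-sections \ref{4Dilation} and \ref{4R} give (iii), because the space $Y$
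built there inherits property $(\alpha)$ from $X$ by Sub-section \ref{2Banach}.
Clearly (iii) implies (iv). Finally, (iv) implies (i) by Proposition
\ref{5Single}, applied to each $T_k$.
\end{proof}

\end{document}
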